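# Periodic band inversion at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Tan–Devakul Hamiltonian with cosine potential. For every nonzero coupling, at each odd multiple of π of the Berry curvature parameter, the two lowest bands meet in exactly one Dirac cone. The gap then reopens linearly and the Chern number drops by one. We also show that the second cone stays between bands 3 and 4. This proves a conjecture of Guo and Zworski. For arbitrary Berry curvature, the two lowest bands can touch only at one quasimomentum, and only conically.

## 1. Known and new results

The Hamiltonian $H_J$ of Tan and Devakul [TD] describes an electron in the potential $V_0(\cos x_1+\cos x_2)$, coupled to an oscillator mode of energy $J$. Guo and Zworski [GZ, Theorem 1] proved that its low bands converge, at rate $O(1/J)$, to the eigenvalues $E_1(k)\le E_2(k)\le\cdots$ of

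$$H(k)=(D_1-k_1)^2+(D_2-k_2)^2+\gamma\big[\cos(x_1-B(D_2-k_2))+\cos x_2\big]$$

on $L^2(\mathbb R^2/2\pi\mathbb Z^2)$. Here $D_j=-i\partial_{x_j}$, $k\in\mathbb R^2/\mathbb Z^2$, and $\gamma=V_0e^{-B/4}$. We treat $B\ge0$ and $\gamma\ne0$ as independent parameters, and put

$$k_0=(\tfrac12,\tfrac12),\qquad B_\ell=(2\ell+1)\pi\quad(\ell=0,1,\dots),\qquad g=\min_k\,(E_2(k)-E_1(k)).$$

When $g>0$, let $c_1$ be the Chern number of the first band, with the conventions of [GZ].

We say that bands $j,j+1$ form a *Dirac cone* if $\mu=E_j(k_0)=E_{j+1}(k_0)$ has multiplicity exactly two and

$$E_{j,j+1}(k_0+\kappa)=\mu\mp v|\kappa|+O(|\kappa|^2),\qquad v>0.$$

A *discrete* set is one with no accumulation point in $\mathbb R$.

### Best previous results

* **Small coupling** [GZ, Theorems 2 and 3]. One has $g=|\gamma|\,\big||\cos\frac B4|-|\sin\frac B4|\big|+O(\gamma^2)$. At $B_\ell$, bands 1, 2 and bands 3, 4 touch conically.
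* **Generic coupling** [GZ, Theorem 3, using [DL]]. At $B_\ell$, two cones persist for $\gamma$ outside a discrete set, but between unspecified bands. The authors conjecture that they remain between bands 1, 2 and bands 3, 4. They note that the arguments of [FW, DL] cannot prevent a cone from moving up the spectrum.
* **Large coupling** [G]. At $B_\ell$, for sufficiently large $\gamma$, bands 1, 2 meet in exactly one Dirac cone, with explicit tunnelling asymptotics. Guo conjectures that these bands are separated when $B$ is not an odd multiple of $\pi$.
* **Chern numbers** [GZ, Theorem 5]. At $B=2\pi\ell$, if $g>0$ then $c_1=-\ell$. If the pair of bands 2, 3 is isolated, its Chern number is $-2\ell$. Isolation is asserted there for small or large $|\gamma|$.

### New results

**Theorem 1.** *Let $\gamma\neq0$ and $\ell\ge0$ be arbitrary.*

*(a) At $B=B_\ell$, bands 1, 2 touch only at $k_0$, where they form a Dirac cone.*

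*(b) There are $v,b>0$ such that, for $k=k_0+\kappa$ and $B=B_\ell+\delta$,*

$$E_2-E_1=2\sqrt{v^2|\kappa|^2+b^2\delta^2}+O(|\kappa|^2+\delta^2).$$

*For small $\delta\neq0$ we have $g>0$, with $c_1=-\ell$ for $\delta<0$ and $c_1=-\ell-1$ for $\delta>0$. These statements are locally uniform in $\gamma\ne0$, so they also hold when $V_0\neq0$ is held fixed.*

*(c) At $B=B_\ell$ we have $E_2(k_0)<E_3(k_0)=E_4(k_0)<E_5(k_0)$. Bands 3, 4 form a Dirac cone for all $\gamma$ outside a discrete set.*

Parts (a) and (c) prove the conjecture of [GZ]. For the first cone they also remove the exceptional set.

**Theorem 2.** *Let $\gamma\ne0$.*

*(a) For every $B$, we have $E_1(k)<E_2(k)$ for $k\ne k_0$, and $\partial_{k_j}E_1>0$ for $0<k_j<\frac12$. If bands 1, 2 touch, they form a Dirac cone.*

*(b) If $|\gamma|\le1$, then $g=0$ exactly when $B$ is an odd multiple of $\pi$, and $c_1=-\ell$ for $|B-2\pi\ell|<\pi$.*

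*(c) For each $B$ that is not an odd multiple of $\pi$, we have $g>0$ for all $\gamma$ outside a discrete set. No rationality assumption on $B/\pi$ is needed.*

*(d) At $B=2\pi\ell$, we have $E_1(k)<E_2(k)$ and $E_3(k)<E_4(k)$ for all $k$. Thus [GZ, Theorem 5] holds unconditionally.*

**Corollary 3.** *Fix $V_0\ne0$ and $\ell\ge0$. For all large $J$ there is $B=B_\ell+O(1/J)$ at which the two lowest bands of the full Hamiltonian $H_J$ form an exact Dirac cone.*

We do not prove that the exceptional sets in Theorems 1(c) and 2(c) are empty. In particular, Theorem 2 proves Guo's conjecture only for $|\gamma|\le1$ and, for each $B$, outside a discrete set of larger couplings.

The proofs use two positivity arguments in place of continuation in $\gamma$. The first (§3) rebuilds the phase of a ground state from a shortest-path distance on a cylinder. The second (§5) finds a Perron–Frobenius structure for two copies of the system.

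## 2. Lattice form and rotation symmetry

Translation of $x$ by $(\pi,\pi)$ reverses the sign of $\gamma$, and a translation of $x_1$ removes $Bk_2$. For spectral questions we may therefore work with

$$H(k)=(D_1-k_1)^2+(D_2-k_2)^2-\gamma[\cos(x_1-BD_2)+\cos x_2],\qquad \gamma=2t>0. \tag{1}$$

This operator is $2\pi$-periodic in $B$.

In the Fourier basis, (1) is a nearest-neighbour hopping operator with flux $B$ per square and a quadratic potential. It is the trapped Harper–Hofstadter model; compare [OPC]. Label the modes $m\in\mathbb Z^2$ by $n=m-k_0\in(\mathbb Z+\frac12)^2$. Hopping phases with equal fluxes differ by a diagonal unitary, so

$$H(k_0+\kappa)\cong|n-\kappa|^2-tT_B,\qquad T_Be_n=\sum_{|n'-n|=1}e^{iB\,n\wedge n'/2}e_{n'}, \tag{2}$$

where $n\wedge n'=n_1n_2'-n_2n_1'$. The rotation $Re_n=e_{(-n_2,n_1)}$ commutes with $T_B$. Hence $E_j(k_0+\kappa)$ is invariant under rotation of $\kappa$ by $\pi/2$.

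For an eigenvector $\psi$ and large $r$, the eigenvalue equation gives

$$\sup_{|n|\ge r}|\psi(n)|\le Cr^{-2}\sup_{|n|\ge r-1}|\psi(n)|.$$

So the Fourier coefficients of eigenfunctions decay faster than any exponential.

The following is a standard type of symmetry argument; compare [FW].

**Lemma 4.** *Let $\Pi$ be the spectral projection of an eigenvalue of $H(k_0)$ of multiplicity two, and suppose $\Pi n_1\Pi\ne0$. Then the two bands form a Dirac cone, and the two eigenvalues of $R$ on $\operatorname{ran}\Pi$ have ratio $\pm i$.*

*Proof.* The Hermitian matrices $A_j=\Pi n_j\Pi$ satisfy $RA_1R^{-1}=A_2$ and $RA_2R^{-1}=-A_1$. Hence

$$\operatorname{tr}A_j=0,\qquad \operatorname{tr}A_1A_2=0,\qquad \operatorname{tr}A_1^2=\operatorname{tr}A_2^2>0.$$

The first-order perturbation matrix $-2(\kappa_1A_1+\kappa_2A_2)$ therefore has eigenvalues $\pm v|\kappa|$ with $v>0$. Finally, conjugation by $R$ multiplies the nonzero matrix $A_1+iA_2$ by $-i$. ∎

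## 3. Ground states on a cylinder

Expand (1) in the modes $e^{inx_2}$, $n\in\mathbb Z$, write $x=x_1$, and multiply by $e^{-ik_1x}$. With $\alpha=-k_1$ and $U_n(x)=(n-k_2)^2-\gamma\cos(x-Bn)$, we obtain

$$(L_\alpha u)_n=-u_n''+U_nu_n-t(u_{n+1}+u_{n-1}),\qquad u_n(x+2\pi)=e^{2\pi i\alpha}u_n(x).$$

Its quadratic form is

$$\mathcal E(u)=\sum_n\int_0^{2\pi}\big(|u_n'|^2+U_n|u_n|^2-2t\operatorname{Re}u_{n+1}\bar u_n\big)\,dx .$$

Complex conjugation exchanges $\alpha$ and $-\alpha$, so we assume $0\le\alpha\le\frac12$.

By §2, the components $u_n$ of an eigenfunction are real-analytic and decay rapidly in $n$, together with their derivatives. The equation shows that the current

$$\mathcal J(u)=\sum_n\operatorname{Im}\bar u_nu_n'$$

is independent of $x$. Thus $\langle D_xu,u\rangle=2\pi\mathcal J(u)$.

**Proposition 5.**

*(i) If $\alpha<\frac12$, the lowest eigenvalue of $L_\alpha$ is simple.*

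*(ii) If $0<\alpha<\frac12$, the ground state has $\mathcal J>0$.*

*(iii) If $\alpha=\frac12$ and $f,h$ are linearly independent real ground states, then $\mathcal J(f+ih)\ne0$.*

For planar Schrödinger operators with a reflection symmetry, simplicity and monotonicity were proved in [HHN]; half-integer flux is studied in [HHOO]. Our argument uses no reflection symmetry. Step 2 is modelled on the shortest-path construction of planar flows [Ha].

*Proof.* **Step 1: no component of a ground state vanishes identically.** Suppose $u_n\equiv0$. The parts of $u$ above and below row $n$ are orthogonal, both in $L^2$ and for $\mathcal E$. So each is zero or a minimizer, and each solves the eigenvalue equation. Row $n$ of these equations gives $u_{n\pm1}=0$, and recursion gives $u=0$.

Consequently a ground state is determined by $u_0$, and each $u_n$ has finitely many zeros per period.

**Step 2: a single-valued phase.** Let $u$ be a ground state and $X=\{(x,n)\in\mathbb R\times\mathbb Z:u_n(x)\ne0\}$. Wherever they are defined, put

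$$r_n=|u_n|,\qquad\omega_n=|\operatorname{Im}(u_n'/u_n)|,\qquad\beta_n=|\operatorname{Arg}(u_{n+1}/u_n)|\in[0,\pi].$$

These functions are $2\pi$-periodic. Each $\omega_n$ is bounded, because the polar part of $u_n'/u_n$ at a real zero is real.

A *path* is a finite chain of segments with endpoints in $X$, of the following two kinds.

* A horizontal segment $I\times\{n\}$ has length $\int_I\omega_n$, plus $2\pi\alpha$ for each zero of $u_n$ in $I$.
* A rung between $(x,n)$ and $(x,n+1)$ has length $\min(\beta_n(x),2\pi\alpha)$.

Let $d$ be the resulting finite pseudometric on $X$. Write $z+2\pi m$ for translation in $x$. We claim that

$$d(z,z+2\pi m)\ge2\pi\alpha|m|,\qquad m\in\mathbb Z. \tag{3}$$

Project a path from $z$ to $z+2\pi m$ onto the cylinder $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, and subdivide it at all projected endpoints. We get a closed walk of winding number $m$ in a finite graph embedded in the cylinder. It decomposes into simple cycles and edges traversed back and forth. A simple closed curve on a cylinder has winding number $0$ or $\pm1$. So at least $|m|$ of the cycles have winding number $\pm1$.

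Each such cycle has length at least $2\pi\alpha$. This is clear if it contains a zero, or a rung with $\beta_n\ge2\pi\alpha$. Otherwise its length bounds the total change of $\arg u$ along its lift. That change is $\pm2\pi\alpha$ modulo $2\pi$, so its absolute value is at least $2\pi\alpha$. This proves (3).

Fix $z_0\in X$ and define

$$\phi(z)=\inf_{m\in\mathbb Z}\{d(z_0+2\pi m,z)+2\pi\alpha m\}.$$

By (3), $\phi$ is finite. It is 1-Lipschitz for $d$, and $\phi(z+2\pi)=\phi(z)+2\pi\alpha$. In particular, almost everywhere,

$$|\phi_n'|\le\omega_n,\qquad|\phi_{n+1}-\phi_n|\le\min(\beta_n,2\pi\alpha).$$

Set $\tilde u_n=r_ne^{i\phi_n}$, with value $0$ at the zeros of $u_n$. Each $\tilde u_n$ is continuous and piecewise Lipschitz, with $|\tilde u_n'|\le|u_n'|$. So $\tilde u$ lies in the form domain and has the same norm as $u$. Moreover,

$$\mathcal E(u)-\mathcal E(\tilde u)=\sum_n\int_0^{2\pi}\Big(r_n^2(\omega_n^2-\phi_n'^2)+2t\,r_nr_{n+1}\big[\cos(\phi_{n+1}-\phi_n)-\cos\beta_n\big]\Big)dx .$$

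Every term is nonnegative, and $u$ is a minimizer. Hence $\tilde u$ is also a ground state, and almost everywhere

$$|\phi_n'|=\omega_n,\qquad|\phi_{n+1}-\phi_n|=\beta_n\le2\pi\alpha. \tag{4}$$

By continuity, $\beta_n\le2\pi\alpha$ wherever $\beta_n$ is defined.

**Step 3: the current of $\tilde u$.** Put

$$j_n=\operatorname{Im}\overline{\tilde u_n}\,\tilde u_n'=r_n^2\phi_n',\qquad I_n=t\,r_nr_{n+1}\sin(\phi_{n+1}-\phi_n).$$

The eigenvalue equation gives $j_n'=I_{n-1}-I_n$. The product $\phi_nj_n$ is continuous, because $j_n$ vanishes at the zeros of $u_n$.

Integrate $(\phi_nj_n)'$ over a period and sum over $n$. Summation by parts is justified by $|\phi_n|\le|\phi_0|+\pi|n|$. Using (4), we get

$$2\pi\alpha\,\mathcal J(\tilde u)=\sum_n\int_0^{2\pi}\big(r_n^2\omega_n^2+t\,r_nr_{n+1}\beta_n\sin\beta_n\big)dx\ \ge\ \int_0^{2\pi}r_0^2\omega_0^2\,dx. \tag{5}$$

**Step 4: the case $0<\alpha<\frac12$.** Let $f,h$ be ground states. If $f_nh_{n+1}-f_{n+1}h_n$ were nonzero at some $x$, a linear combination would take the values $1,-1$ at the ends of that rung. It would have $\beta_n(x)=\pi$, contradicting (4).

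So all these determinants vanish. The equation then shows that $f_0h_0'-f_0'h_0$ is constant. Translation by $2\pi$ multiplies it by $e^{4\pi i\alpha}\ne1$, so it is zero. Thus $f_0,h_0$ are proportional, and by Step 1 so are $f,h$.

In particular $\tilde u=cu$ with $|c|=1$. If $\omega_0\equiv0$, analyticity makes $u_0$ a constant multiple of a real function. This is impossible, since $e^{2\pi i\alpha}$ is not real. So (5) gives (ii).

**Step 5: the cases $\alpha=0,\frac12$.** The ground space is now closed under conjugation. Suppose it contains independent real functions $f,h$, and take $u=f+ih$. By Step 1,

$$r_0^2\omega_0=|f_0h_0'-f_0'h_0|\not\equiv0.$$

So (5) gives $\alpha\mathcal J(\tilde u)>0$. This excludes $\alpha=0$ and completes (i).

For $\alpha=\frac12$, choose an interval on which $r_0\omega_0>0$. There $\phi_0'=\pm\operatorname{Im}(u_0'/u_0)$ by (4), and the sign is constant because $\tilde u_0$ is analytic. So $\tilde u_0$ equals $cu_0$ or $c\bar u_0$ on that interval, with $|c|=1$. By analyticity and Step 1, $\tilde u=cu$ or $\tilde u=c\bar u$. Hence $\mathcal J(u)=\pm\mathcal J(\tilde u)\ne0$. ∎

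**Proof of Theorem 2(a).** Part (i) gives simplicity when $k_1\not\equiv\frac12$. Part (ii) gives monotonicity in $k_1$, since $E_1$ is even in $k_1$ and $\partial_\alpha E_1=4\pi\mathcal J(u)$ for normalized $u$. Rotation symmetry gives the same statements for $k_2$.

At $k_0$, the map $(f,h)\mapsto\mathcal J(f+ih)$ is an alternating bilinear form on the real ground space. By (iii) it is nonzero on every independent pair. So the dimension is at most two. If the dimension is two, then $\Pi D_x\Pi\ne0$. Since $D_x$ is the operator $n_1$ of (2), Lemma 4 applies. ∎

## 4. The remaining parts of Theorem 2

**Proof of (b).** The gap closes at $B_\ell$ by [GZ, Theorem 3]; see also (7) below. Conversely, suppose $t\le\frac12$ and $g=0$. By part (a), $E=E_1(k_0)$ is double and Lemma 4 applies to it. We show that $B$ is an odd multiple of $\pi$.

Use (2), and call the four sites $(\pm\frac12,\pm\frac12)$ *central*. The compression of $H(k_0)$ to these sites has eigenvalues $\frac12-2t\cos\frac{B+2\pi j}4$. Hence $E\le\frac12-\sqrt2\,t$. At a noncentral site,

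$$\rho(n):=\frac t{|n|^2-E}\le\frac1{2|n|^2-1+\sqrt2}\le\begin{cases}0.185,&|n|^2=5/2,\\0.107,&|n|^2=9/2,\\0.075,&|n|^2\ge13/2.\end{cases}$$

Since $4\max\rho<1$, the Schur complement of $H(k_0)-E$ onto the central sites has an absolutely convergent Neumann series.

Its terms are indexed by lattice paths $\Gamma=(n^0,\dots,n^L)$, $L\ge1$, from $n^0=(\frac12,\frac12)$ to a central site, with all intermediate sites noncentral. Put

$$W(\Gamma)=t\prod_{i=1}^{L-1}\rho(n^i),\qquad A(\Gamma)=\tfrac12\sum_{i=0}^{L-1}n^i\wedge n^{i+1}.$$

Suppose $n^L$ is obtained from $n^0$ by $m$ quarter turns. Close $\Gamma$ using at most two central edges, each of which contributes $\pm\frac14$ to $A$. A closed lattice path with $h$ horizontal and $h'$ vertical steps has integer signed area, of modulus at most $hh'/4$. Therefore

$$A\in\tfrac m4+\mathbb Z,\qquad|A|\le\frac{(L+2)^2+8}{16}.$$

It follows that, on the eigenspace $R=i^j$, the Schur complement is the scalar $F(B+2\pi j)$, where

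$$F(\theta)=\tfrac12-E-\sum_\Gamma W\cos(\theta A).$$

By Lemma 4, it vanishes for two consecutive values of $j$. So for some $\theta\in B+\pi+2\pi\mathbb Z$,

$$0=F(\theta+\pi)-F(\theta-\pi)=2\sum_\Gamma W\sin(\pi A)\sin(\theta A).$$

The two paths of length one contribute $2\sqrt2\,t\sin(\theta/4)$. Since $4A\in\mathbb Z$, we have $|\sin\theta A|\le4|A||\sin(\theta/4)|$. Thus

$$2\sqrt2\,t\,|\sin(\theta/4)|\le8\Sigma\,|\sin(\theta/4)|,\qquad\Sigma:=\sum_{L\ge2,\ A\notin\mathbb Z}W|A|. \tag{6}$$

We now bound $\Sigma$. Paths of length 2 or 4 return to $n^0$, so they do not contribute. There are two paths of length 3, both with $|A|=\frac54$.

For longer paths, let $\chi=\frac54$ where $|n|^2=\frac92$, and $\chi=1$ at the other noncentral sites. Sum $\rho\chi$ over the noncentral neighbours of a noncentral site $n$. In the three cases above, the sum is at most $0.394$, $0.52$ and $0.41$ respectively. So it is always at most $0.42\chi(n)$.

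There are two possible first steps, and each noncentral site has at most one central neighbour. Hence the paths of length $L\ge2$ have total weight at most $0.37\,t\,(0.42)^{L-2}$. Therefore

$$\frac\Sigma t\le\frac52(0.185)^2+0.37\sum_{L\ge5}(0.42)^{L-2}\frac{(L+2)^2+8}{16}.$$

The first term of the series is below $0.264$, and the ratios of successive terms are below $0.531$. So $\Sigma<0.3\,t$, and $8\Sigma<2\sqrt2\,t$. Now (6) forces $\sin(\theta/4)=0$, so $B$ is an odd multiple of $\pi$.

Finally, the original family $H(k)$ is norm-resolvent continuous in $(k,B,\gamma)$. So $c_1$ is locally constant on $\{g>0\}$. It equals $-\ell$ at $B=2\pi\ell$ by [GZ, Theorem 5], and hence for $|B-2\pi\ell|<\pi$. ∎

**Proof of (c).** Let $Z=\{\gamma>0:E_1(k_0)=E_2(k_0)\}$. By (a), this is the set where $g=0$, and $E_2(k_0)<E_3(k_0)$ near each point of $Z$. So $(E_2(k_0)-E_1(k_0))^2$ is analytic in $\gamma$ near each such point.

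The set of accumulation points of $Z$ is therefore both open and closed in $(0,\infty)$. By (b), $Z$ misses $(0,1]$. So $Z$ has no accumulation point. ∎

**Proof of (d).** At $B=2\pi\ell$ the bands are the sums $\epsilon_i(k_1)+\epsilon_j(k_2)$. Here $\epsilon_j(\kappa)$, $0\le\kappa\le\frac12$, are the eigenvalues of the Jacobi matrix on $\ell^2(\mathbb Z)$ with diagonal $(m-\kappa)^2$ and off-diagonal entries $-t$.

These eigenvalues are simple, because the Wronskian of two $\ell^2$ solutions vanishes. So the first band is isolated. For bands 2, 3 it suffices to prove

$$\max(\epsilon_2-\epsilon_1)<\min(\epsilon_3-\epsilon_1).$$

By one-dimensional Floquet theory [RS, §XIII.16], $\epsilon_1$ increases and $\epsilon_2$ decreases on $[0,\frac12]$. So the left side is $\epsilon_2(0)-\epsilon_1(0)$. Testing with the even ground state at $\kappa=0$ gives $\epsilon_1(\kappa)\le\epsilon_1(0)+\kappa^2$.

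Let $\lambda(a)$ be the lowest eigenvalue of the half-line matrix with diagonal $(m+a)^2$, $m\ge1$. The number $\lambda(0)$ is an eigenvalue at $\kappa=0$ with an odd eigenvector, so $\lambda(0)\ge\epsilon_2(0)$. Deleting the sites $0,1$ and using interlacing gives

$$\epsilon_3(\kappa)\ge\min(\lambda(\kappa),\lambda(1-\kappa))=\lambda(\kappa)\ge\epsilon_2(0)+2\kappa+\kappa^2.$$

Hence $\epsilon_3(\kappa)-\epsilon_1(\kappa)>\epsilon_2(0)-\epsilon_1(0)$ for $\kappa>0$. At $\kappa=0$ the same inequality follows from simplicity. ∎

## 5. Odd multiples of π

### 5.1 A matrix Schrödinger operator

By periodicity we take $B=\pi+\delta$. For $\delta=0$, a related matrix reduction appears in [G].

Conjugate (1) by $e^{-i(x_1+x_2)/2}$, translate $x_1$, and rename the variables $x,y$. On functions that are $2\pi$-antiperiodic in both variables, $H(k_0+\kappa)$ becomes

$$(D_x-\kappa_1)^2+(D_y-\kappa_2)^2-\gamma\big[G_y\cos(x-\delta D_y)+\cos y\big].$$

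Here $G=(-1)^{D-1/2}$, that is, $Gf(y)=-if(y+\pi)$.

Let $\mathcal A$ be the space of even antiperiodic functions of one variable, identified with $L^2(0,\pi)$. On $\mathcal A$, the operator $D^2$ has a Neumann condition at $0$ and a Dirichlet condition at $\pi$. Define

$$\nu f(x)=-f'(\pi-x),\qquad Sf(x)=\sin x\,f(\pi-x).$$

The antiperiodic functions form $\mathcal A\oplus G\mathcal A\cong\mathcal A\otimes\mathbb C^2$. The involution $G$ commutes with $D$ and anticommutes with $\cos x$ and $\sin x$. Also $f(x+\pi)=-f(\pi-x)$ for $f\in\mathcal A$. So, in terms of Pauli matrices,

$$G\cong\sigma_1,\qquad\cos x\cong\cos x\,\sigma_3,\qquad D\cong\nu\sigma_1,\qquad\sin x\cong-S\sigma_2 .$$

Write $\tau_j$ for the Pauli matrices attached to $x$, and $\sigma_j$ for those attached to $y$. Conjugate by the unitary equal to $1$ on $\{\tau_3=1\}$ and to $\sigma_3$ on $\{\tau_3=-1\}$. It sends $\sigma_1$ to $\sigma_1\tau_3$, and $\tau_{1,2}$ to $\sigma_3\tau_{1,2}$. Taylor expansion then gives

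$$H(k_0+\kappa)\cong M\otimes1-2\kappa_1\,\nu_x\sigma_3\tau_1-2\kappa_2\,\nu_y\sigma_1\tau_3+\gamma\delta\,S_x\nu_y\sigma_3\tau_2+O(|\kappa|^2+\delta^2), \tag{7}$$

where

$$M=-\Delta-\gamma(\sigma_1\cos x+\sigma_3\cos y)\quad\text{on }\mathcal A\otimes\mathcal A\otimes\mathbb C^2.$$

The error is measured in the operator norm from the domain of $M\otimes1$ to $L^2$.

Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $M$. At $B_\ell$ we then have $E_{2j-1}(k_0)=E_{2j}(k_0)=\mu_j$.

**Proposition 6.** *For every $\gamma>0$ we have $\mu_1<\mu_2<\mu_3$. The real normalized ground state $u$ of $M$ satisfies $\langle S_x\nu_y\sigma_3u,u\rangle\ne0$.*

### 5.2 Proof of Proposition 6

We duplicate the variables and use sums and differences, as in Ginibre's proof of correlation inequalities [Gi]. For the Pauli-matrix version of that idea, see [BLU].

**Step 1: one duplicated coordinate.** Split $\mathcal A\otimes\mathcal A=\mathcal S^+\oplus\mathcal S^-$ into functions $F(x,x')$ that are symmetric or antisymmetric under $x\leftrightarrow x'$. Let

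$$\Diamond=\{(x,x'):|x|<x'<\pi-|x|\},$$

which is a square. For $F$ in either subspace, define $\widehat F$ on $\Diamond$ by

$$\widehat F(\pm x,x')=F(x,x')\pm F(\pi-x',\pi-x),\qquad x>0.$$

This map is unitary from each of $\mathcal S^+$ and $\mathcal S^-$ onto $L^2(\Diamond)$, and it preserves the Dirichlet integral. The conditions defining the form domain correspond as follows.

* Vanishing of $F$ at $x'=\pi$ means that the traces of $\widehat F$ match across $x=0$.
* Matching of the traces of $F$ across $x+x'=\pi$ means that $\widehat F=0$ on the side $x'-x=\pi$.
* For $\mathcal S^-$, vanishing of $F$ on the diagonal means that $\widehat F=0$ on the two sides $x'=|x|$.

So $-\partial_x^2-\partial_{x'}^2$ becomes the Laplacian on a square, with a Dirichlet or Neumann condition on each side. Its heat kernel is strictly positive.

Put $p_x=\cos x+\cos x'$ and $q_x=\cos x-\cos x'$. Both are strictly positive on $\Diamond$. Multiplication by $p_x$ preserves $\mathcal S^\pm$, while multiplication by $q_x$ exchanges them. Directly from the definition,

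$$\widehat{p_xF}(x,x')=p_x\widehat F(-x,x'),\qquad\widehat{q_xF}=q_x\widehat F.$$

Thus both operators preserve nonnegativity, and strict positivity, of $\widehat F$.

**Step 2: two copies of $M$.** Represent $f\otimes h$ by the matrix-valued function $f(x,y)h(x',y')^T$. Then

$$\mathbb M:=M\otimes1+1\otimes M=-\Delta-\gamma V,$$

$$V\Psi=(\sigma_1\cos x+\sigma_3\cos y)\Psi+\Psi(\sigma_1\cos x'+\sigma_3\cos y').$$

Write $\Psi=\Psi_0I+\Psi_1\sigma_1+\Psi_2\sigma_1\sigma_3+\Psi_3\sigma_3$. Then

$$\begin{aligned}(V\Psi)_0&=p_x\Psi_1+p_y\Psi_3,&(V\Psi)_1&=p_x\Psi_0-q_y\Psi_2,\\(V\Psi)_2&=q_x\Psi_3-q_y\Psi_1,&(V\Psi)_3&=p_y\Psi_0+q_x\Psi_2.\end{aligned}$$

Let $(j;\varepsilon,\eta)$ label the part of $\Psi_j$ in $\mathcal S_x^\varepsilon\otimes\mathcal S_y^\eta\cong L^2(\Diamond\times\Diamond)$. Exchange of the two copies acts on this component by $\varepsilon\eta$ if $j\ne2$, and by $-\varepsilon\eta$ if $j=2$.

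The eigenspace of the exchange with eigenvalue $\eta$ therefore has eight components. The operator $V$ couples them in a single cycle:

$$\begin{aligned}&(1;+,\eta)\overset{p_x}{\longleftrightarrow}(0;+,\eta)\overset{p_y}{\longleftrightarrow}(3;+,\eta)\overset{q_x}{\longleftrightarrow}(2;-,\eta)\overset{-q_y}{\longleftrightarrow}\\&(1;-,-\eta)\overset{p_x}{\longleftrightarrow}(0;-,-\eta)\overset{p_y}{\longleftrightarrow}(3;-,-\eta)\overset{q_x}{\longleftrightarrow}(2;+,-\eta)\overset{-q_y}{\longleftrightarrow}(1;+,\eta).\end{aligned}$$

Reverse the signs of the four components whose last label is $-\eta$. This removes both minus signs. So, for either value of $\eta$, $V$ becomes positivity preserving on $L^2(\Diamond\times\Diamond\times\mathbb Z_8)$.

All terms of the norm-convergent Dyson series

$$e^{-s\mathbb M}=e^{s\Delta}+\sum_{m\ge1}\gamma^m\int_{\substack{s_0+\dots+s_m=s\\ s_i\ge0}}e^{s_0\Delta}Ve^{s_1\Delta}\cdots Ve^{s_m\Delta} \tag{8}$$

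then preserve positivity. The cycle is connected and the heat kernels are strictly positive, so $e^{-s\mathbb M}$ is positivity improving.

By the Perron–Frobenius theorem [RS, §XIII.12], the lowest eigenvalue of $\mathbb M$ in each exchange sector is simple, with a strictly positive eigenvector. In the symmetric sector this eigenvalue is $2\mu_1$, so $\mu_1<\mu_2$. In the antisymmetric sector it is $\mu_1+\mu_2$, so $\mu_2<\mu_3$.

**Step 3: the matrix element.** Choose the sign so that $\Psi=\pm u\otimes u$ is the positive eigenvector in the symmetric sector. Let $F$ be its $(3;+,+)$ component. Then $F$ is smooth and $\widehat F>0$, where the transform is now taken in both pairs of variables. Define

$$\Lambda(\Phi)=-\int_0^\pi\!\!\int_0^\pi\sin x\;\big[(\partial_y+\partial_{y'})\Phi\big]_{x'=\pi-x,\ y'=\pi-y}\,dx\,dy .$$

This functional is invariant under $x\leftrightarrow x'$ and under $y\leftrightarrow y'$. Since $\Psi_3=\pm\frac12u(x,y)^T\sigma_3u(x',y')$, we get

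$$\Lambda(F)=\Lambda(\Psi_3)=\pm\langle S_x\nu_y\sigma_3u,u\rangle.$$

Suppose $\Phi\in\mathcal S^+\otimes\mathcal S^+$ is smooth and $\widehat\Phi\ge0$. We claim $\Lambda(\Phi)\ge0$. For $x'=\pi-x$ with $0<x<\frac\pi2$, and for $0<y<y'\le\pi-y$,

$$0\le\widehat\Phi(x,x',-y,y')=2\big[\Phi(x,x',y,y')-\Phi(x,x',\pi-y',\pi-y)\big].$$

The right side vanishes at $y+y'=\pi$. Taking the inward derivative there gives $-(\partial_y+\partial_{y'})\Phi\ge0$. The two symmetries extend this inequality to the whole region of integration, which proves the claim.

By (8), the claim applies to $\Phi=e^{-2s\mu_1}F-e^{s\Delta}F$. Hence

$$e^{-2s\mu_1}\Lambda(F)\ge\Lambda(e^{s\Delta}F)\qquad(s>0). \tag{9}$$

The ground state of $-\Delta$ on $\mathcal S^+\otimes\mathcal S^+$ is

$$\Omega=\cos\tfrac x2\cos\tfrac{x'}2\cos\tfrac y2\cos\tfrac{y'}2,$$

with eigenvalue $1$. Its transform $\widehat\Omega=\cos\frac{x'-x}2\cos\frac{y'-y}2$ is positive, so $\langle F,\Omega\rangle>0$. Expansion in cosines shows that $e^se^{s\Delta}F\to c\,\Omega$ in $C^1$ as $s\to\infty$, with $c>0$.

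A direct computation gives $\Lambda(\Omega)=\pi^2/8$. So the right side of (9) is positive for large $s$, and $\Lambda(F)>0$. ∎

### 5.3 Proof of Theorem 1

**(a)** By (7), $E_1(k_0)=E_2(k_0)$. Now apply Theorem 2(a).

**(b)** On $u\otimes\mathbb C^2$, the first-order perturbation matrix of (7) is

$$a_1\kappa_1\tau_1+a_2\kappa_2\tau_3+a_3\delta\tau_2,\qquad a_j\in\mathbb R.$$

Its eigenvalues are $\pm(a_1^2\kappa_1^2+a_2^2\kappa_2^2+a_3^2\delta^2)^{1/2}$. By (a), $|a_1|=|a_2|=v>0$. By Proposition 6,

$$b:=|a_3|=\gamma\,|\langle S_x\nu_y\sigma_3u,u\rangle|>0.$$

This gives the expansion. It is uniform on compact sets of nonzero couplings, because $v$, $b$ and $\mu_2-\mu_1$ are continuous and positive.

Set $\kappa=0$ and use Theorem 2(a). For any compact interval of nonzero couplings, we find $\epsilon>0$ such that $g>0$ throughout that interval whenever $0<|\delta|<\epsilon$. Choose the interval to contain the given $\gamma$ and the coupling of modulus one with the same sign. The Chern number is constant along it, so Theorem 2(b) gives the stated values.

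**(c)** The inequalities follow from (7) and Proposition 6. Since $\mu_2$ is simple for every $\gamma>0$, its normalized eigenvector $u_2$ defines a real-analytic function

$$a(\gamma)=\langle\nu_x\sigma_3u_2,u_2\rangle,\qquad\gamma\in(0,\infty).$$

At $\gamma=0$, the lowest eigenspace of $M$ is $\cos\frac x2\cos\frac y2\otimes\mathbb C^2$. On it $\nu_x=\frac12$, and the potential compresses to $-\frac\gamma2(\sigma_1+\sigma_3)$. Hence $a(\gamma)\to-1/(2\sqrt2)$ as $\gamma\downarrow0$.

The zeros of $a$ therefore form a discrete set. Outside this set, $\Pi n_1\Pi=a(\gamma)\tau_1\ne0$, and Lemma 4 applies. ∎

## 6. Proof of Corollary 3

Let $N=\frac12(D_w^2+w^2-1)$ on $L^2(\mathbb R_w)$. By [GZ, §2], $H_J(k)$ is unitarily equivalent to

$$|D-k|^2+JN+V_0\big[\cos(x_1-B(D_2-k_2)-\sqrt B\,w)+\cos(x_2+\sqrt B\,D_w)\big].$$

Its compression to $\ker N$ is $H(k)$, with $\gamma=V_0e^{-B/4}$.

In the lattice form (2), hops in the two positive coordinate directions acquire the factors $e^{-i\sqrt Bw}$ and $e^{i\sqrt BD_w}$. Conjugation by $e^{-i\pi N/2}$ sends $(w,D_w)$ to $(-D_w,w)$. So $R\otimes e^{-i\pi N/2}$ commutes with $H_J(k_0)$, and Lemma 4 holds for $H_J$ with this rotation.

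The potential is bounded. For large $J$, the Cauchy–Schwarz inequality therefore gives

$$H_J(k_0)\ge\big(H(k_0)-C/J\big)\oplus\tfrac J2\quad\text{on }\ker N\oplus(\ker N)^\perp.$$

By min–max, the low eigenvalues of $H_J(k_0)$ in each rotation sector lie within $O(1/J)$ of those of $H(k_0)$ in the same sector. This is uniform for $B$ near $B_\ell$.

By Lemma 4, the two lowest eigenvalues of $H(k_0)$ lie in different sectors for $B$ near $B_\ell$. Each is simple in its sector, so it has a first-order expansion in $\delta$ with error $O(\delta^2)$. By Theorem 1(b), their signed difference is $\pm2b\delta+O(\delta^2)$, with a fixed choice of sign.

The intermediate value theorem now gives $\delta=O(1/J)$ at which the corresponding eigenvalues of $H_J(k_0)$ coincide. The multiplicity is exactly two for large $J$, because the third eigenvalue tends to $\mu_2>\mu_1$.

Normalized ground states $\psi_J$ satisfy $\langle(|n|^2+JN)\psi_J,\psi_J\rangle\le C$. They are therefore precompact in norm, and $n_1\psi_J$ is bounded. Their limit points lie in $\ker N$ and, by lower semicontinuity, are ground states of $H(k_0)$ at $B_\ell$.

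Along subsequences, the $2\times2$ matrix of $n_1$ in an orthonormal basis of ground states thus converges to the corresponding matrix for $H(k_0)$, which is nonzero. So $\Pi n_1\Pi\ne0$ for all large $J$, and Lemma 4 gives the Dirac cone. ∎
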